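\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}

\title[A short proof of nonuniqueness for planar site percolation]
{A short proof of nonuniqueness for site percolation on plane graphs
of minimum degree seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite connected simple graph of minimum degree at least
seven, properly embedded in the plane. Then $p_c<1/2$ for site percolation
on $G$, and for every $p\in(p_c,1-p_c)$ there are almost surely infinitely
many infinite open clusters. These statements were conjectured by Benjamini
and Schramm, and proved by Haslegrave and Panagiotis and by Li, respectively.
We give a short proof of both from textbook facts. A single argument covers
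the whole interval. It shows that on any properly embedded graph, infinite
open and closed clusters can coexist only if there are infinitely many of each.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are simple. A graph $G=(V,E)$ embedded in $\mathbb R^2$ is
\emph{properly embedded} if every compact set meets only finitely many
vertices and edges. In Bernoulli$(p)$ site percolation each vertex is
independently \emph{open} with probability $p$ and \emph{closed} otherwise.
The \emph{open clusters} are the components of the subgraph induced by the
open vertices, and $p_c$ is the infimum of the $p$ for which an infinite open
cluster exists almost surely. We prove the following theorem, the properly
embedded case of \cite[Conjecture~7]{BS}.

\begin{theorem}[Li \cite{Li23}]\label{thm:main}
Let $G$ be an infinite connected graph, properly embedded in $\mathbb R^2$,
in which every vertex has degree at least $7$. Then $p_c<1/2$, and for every
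$p\in(p_c,1-p_c)$, Bernoulli$(p)$ site percolation on $G$ almost surely has
infinitely many infinite open clusters.
\end{theorem}

\subsection*{Previous proofs}
The inequality $p_c<1/2$ is due to Haslegrave and Panagiotis~\cite{HP}. They
proved $p_c\le0.3455$, and the sharp bound $(1+\sqrt5)/2$ on the vertex
isoperimetric constant. Li~\cite{Li23} gave another proof of $p_c<1/2$ by
embedding a tree. We know of two proofs of nonuniqueness.

The proof in \cite{Li23} covers $(p_c,1-p_c)$ by two intervals, which overlap
thanks to the constants of \cite{HP}. It uses a triangulation of $G$, a count
of induced cycles, an analysis of the ends of clusters, a supercritical
estimate from \cite{Li25}, and a stability theorem for infinite clusters.

The second proof needs no degree assumption and has two halves. Glazman,
Harel and Zelesko~\cite{GHZ} showed that for $p\le1/2$ every locally finite
planar graph has either zero or infinitely many infinite open clusters. They
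construct many open and closed arms, count the clusters of both types
together, and use the domination of the open set by the closed set. That
domination fails for $p>1/2$. The range $1/2<p<1-p_c$ was treated by
Li~\cite{Li26}, who combines a multi-arm exploration with a cutset
characterization of $p_c$ obtained from differential inequalities. Both papers
also treat embeddings that are not proper, which we do not consider.
Theorem~\ref{thm:main} is false for general planar graphs~\cite{Li26}.

\subsection*{What is new}
Our contribution is a short proof of the following theorem.

\begin{theorem}\label{thm:coex}
Let $G$ be properly embedded in $\mathbb R^2$, let $0<p<1$, and put
$r=\min(p,1-p)$. If Bernoulli$(r)$ site percolation on $G$ has an infinite
open cluster with positive probability, then Bernoulli$(p)$ site percolation
almost surely has infinitely many infinite open clusters.
\end{theorem}

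The proof, in Section~\ref{sec:coex}, consists of one lemma and one
conditioning. It treats $p\le1/2$ and $p>1/2$ together, and uses no
differential inequality, sprinkling, triangulation or theory of ends. Since it
does not need $r>p_c$, it also covers the endpoint $p=1-p_c$ whenever
$p_c<1/2$ and there is percolation at $p_c$. This endpoint is not included in
the theorems quoted above.

To keep the paper self-contained, Section~\ref{sec:pc} gives a short proof of
a weaker form of the bound of \cite{HP}.

\begin{proposition}\label{prop:pc}
If $G$ is as in Theorem~\ref{thm:main}, then $p_c\le2/5$.
\end{proposition}

Theorem~\ref{thm:main} follows at once from these two statements, because
$p\in(p_c,1-p_c)$ means exactly that $\min(p,1-p)>p_c$.

\subsection*{The idea}
Suppose a finite connected set $S$ is very likely to be joined to infinity at
density $r$. Then its boundary can be cut into many arcs, each likely to be
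joined to infinity, and so open and closed rays alternate around $S$. We take
this step from \cite{GHZ} and reprove it. The use of alternating rays goes
back to Zhang's argument \cite[Section~11.3]{Gri}.

The difficulty is that the open rays may be connected to each other through
$S$. This cannot happen if $S$ is closed, but a large deterministic set is
very unlikely to be closed. We therefore take $S$ to be \emph{random}: it is
the explored part of a cluster of density $r$ lying inside the closed set.
Such an $S$ is closed automatically. It is also very likely to be joined to
infinity, simply because a cluster is unlikely to be large and yet finite.

\subsection*{Notation and standard facts}
For $A\subseteq V$, let $\partial A$ be the set of vertices outside $A$ with a
neighbour in $A$. A \emph{ray} is a one-way infinite self-avoiding path. A
properly embedded graph is countable and locally finite, and all its rays are
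unbounded. By K\"onig's lemma, every vertex of an infinite cluster is the
start of a ray in that cluster.

From probability we use Kolmogorov's zero--one law and Harris's inequality
\cite{Har}, \cite[Section~2.2]{Gri}: under a product measure on $\{0,1\}^V$,
two decreasing events are positively correlated. About plane graphs we use
three textbook facts; see \cite[Chapter~2]{MT}.
\begin{itemize}
\item A cycle has two sides, one of them bounded. If edges $sa,sb,sc,sd$ occur
in this cyclic order around a vertex $s$, and the cycle contains $sa$ and
$sc$, then $sb$ and $sd$ leave $s$ on different sides of it.
\item A finite connected set of vertices can be contracted to one vertex,
deleting loops and merging parallel edges, to give a plane graph. Only
finitely many edges are redrawn, so a proper embedding stays proper.
\item (Euler's bound.) A planar graph with $n\ge2$ vertices has at most $3n-5$
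edges, and indeed at most $3n-6$ if $n\ge3$.
\end{itemize}

\section{Infinitely many infinite clusters}\label{sec:coex}

Let $G$, $p$ and $r$ be as in Theorem~\ref{thm:coex}. Give the vertices
independent labels $U_v$, uniform on $[0,1]$. Call $v$ \emph{open} if
$U_v\le p$, \emph{closed} if $U_v>p$, and \emph{blue} if $U_v>1-r$. The blue
vertices form a Bernoulli$(r)$ percolation, and \emph{every blue vertex is
closed}, since $1-r\ge p$. Let $N$ be the number of infinite open clusters.

For a finite set $F\subseteq V$ and a set $I\subseteq V\setminus F$, define
\[
 f_F(I)=\PP(\text{no blue ray of $G-F$ starts in $I$}).
\]
The open vertices and the closed vertices each form a Bernoulli percolation of
density at least $r$. So this probability does not increase if ``blue'' is
replaced by ``open'' or by ``closed''. We also have $f_F(\varnothing)=1$ and
\begin{equation}\label{eq:harris}
 f_F(I\cup J)\ge f_F(I)f_F(J),\qquad f_F(\{x\})\ge1-r\ge\tfrac12,
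\end{equation}
where the first inequality is Harris's.

\begin{lemma}\label{lem:arms}
Let $S\subseteq F\subseteq V$ be finite, with $S$ nonempty and connected. Let
$\mathcal E$ be an event of positive probability, determined by the labels in
$F$, on which every vertex of $S$ is closed. Then for every integer $k\ge1$
and every $\delta\in(0,1)$,
\[
 \PP(N<k\mid\mathcal E)\le 2k\delta+(2/\delta)^{2k}f_F(\partial S\setminus F).
\]
\end{lemma}

\begin{proof}
Write $f=f_F$ and $X=\partial S\setminus F$. We may assume that
$f(X)<(\delta/2)^{2k}$, since otherwise the right side exceeds $1$. Contract
$S$ to a vertex $s$, obtaining a properly embedded graph $G/S$. List the
vertices $x\in X$ in the clockwise order of the edges $sx$ around $s$.

Read through this list and cut it into consecutive blocks $I_1,\dots,I_m$,
ending each block as soon as its $f$-value is at most $\delta$. What is left
at the end, possibly nothing, has $f$-value greater than $\delta$. A block
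without its last vertex also has $f$-value greater than $\delta$, so
\eqref{eq:harris} gives $\delta/2<f(I_i)\le\delta$. By \eqref{eq:harris}
again, $f(X)\ge(\delta/2)^{m+1}$. Hence $m\ge2k$.

The labels outside $F$ are independent of $\mathcal E$. By a union bound, the
following therefore holds with conditional probability at least $1-2k\delta$
given $\mathcal E$: for each $i\le2k$ there is a ray $R_i$ of $G-F$, starting
at some $x_i\in I_i$, which is open if $i$ is odd and closed if $i$ is even.
It suffices to show that $x_1,x_3,\dots,x_{2k-1}$ then lie in distinct open
clusters of $G$, for this gives $N\ge k$.

Suppose that an open path in $G$ joins $x_i$ to $x_j$, where $i<j$ are odd. It
avoids the closed set $S$, so together with $sx_i$ and $sx_j$ it forms a cycle
$\Gamma$ in $G/S$. The rays $R_{i+1}$ and $R_{j+1}$ are closed and avoid $S$,
so they are disjoint from $\Gamma$. The edges $sx_i,sx_{i+1},sx_j,sx_{j+1}$
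occur in this cyclic order around $s$, so these two rays lie on different
sides of $\Gamma$. One of them is then bounded, which contradicts properness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
Fix a vertex $o$, and let $\Lambda_n$ be the set of vertices at graph distance
at most $n$ from $o$. Let $C$ be the blue cluster of $o$ in $G$, and $C_n$ its
blue cluster in the subgraph induced by $\Lambda_n$. Both are empty if $o$ is
not blue. Let $\mathcal D_n$ be the event that $C_n$ contains a vertex at
distance $n$ from $o$. The events $\mathcal D_n$ decrease to $\{|C|=\infty\}$,
so
\[
 \varepsilon_n:=\PP(\mathcal D_n,\ |C|<\infty)\longrightarrow0.
\]

Fix $n$. The event $\mathcal D_n$ is the disjoint union of the events
$\mathcal E_S=\{C_n=S\}$, where $S$ ranges over the connected subsets of
$\Lambda_n$ that contain $o$ and a vertex at distance $n$ from $o$. For such
an $S$, put $F=S\cup(\partial S\cap\Lambda_n)$. Then $\mathcal E_S$ says
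exactly that every vertex of $S$ is blue and no vertex of $F\setminus S$ is
blue. In particular, Lemma~\ref{lem:arms} applies to $S$, $F$ and
$\mathcal E_S$.

If $\mathcal E_S$ occurs and $C$ is infinite, take a blue ray from $o$. Its
part after its last visit to $S$ is a blue ray of $G-F$ starting in
$\partial S\setminus F$. The existence of a ray of the latter kind is
independent of $\mathcal E_S$, so
\[
 f_F(\partial S\setminus F)\le\PP(|C|<\infty\mid\mathcal E_S).
\]
Insert this in Lemma~\ref{lem:arms}, multiply by $\PP(\mathcal E_S)$, and sum
over $S$. We get
\[
 \PP(N<k,\ |C|=\infty)\le\PP(N<k,\ \mathcal D_n)
 \le2k\delta+(2/\delta)^{2k}\varepsilon_n .
\]
Letting $n\to\infty$ and then $\delta\to0$ shows that the left side is zero.

This holds for every $k$ and every $o$. So $N=\infty$ almost surely on the
event that a blue ray exists. That event has positive probability by
hypothesis, and it is a tail event, so it has probability one.
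\end{proof}

\section{The critical probability}\label{sec:pc}

In this section $G$ is as in Theorem~\ref{thm:main}. The next lemma is a weak
form of the isoperimetric inequality of \cite{HP}, and \eqref{eq:layer} below
is a version of an inequality proved there by triangulating minimal cuts. We
obtain it by applying Euler's bound twice.

\begin{lemma}\label{lem:iso}
Every finite set $A\subseteq V$ satisfies $|\partial A|\ge\frac32|A|$.
\end{lemma}

\begin{proof}
Assume $A\ne\varnothing$. Let $H(A)$ be the finite plane graph formed by the
edges with at least one end in $A$; its vertex set is $A\cup\partial A$. Let
$O$ be its unbounded face, an open set. We fill in the holes of $A$ by setting
\[
 W=A\cup\{v\in V:v\notin\overline O\},\qquad B=\partial W.
\]
The set $W$ is finite by properness. An edge of $H(W)$ that is not in $H(A)$
has an end outside $\overline O$, so its interior lies in a bounded face of
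$H(A)$. Hence $O$ is also a face of $H(W)$. A vertex of $B$ lies in
$\overline O$, because it is not in $W$, and lies outside $O$, because it
belongs to $H(W)$. It is therefore on the boundary of the face $O$, and so is
a vertex of $H(A)$. Thus $B\subseteq\partial A$.

Let $e$ be the number of edges within $W$, let $e'$ be the number of edges
between $W$ and $B$, and let $M$ be the set of vertices of $W$ with a
neighbour in $B$. Add to $H(W)$ a new vertex $z\in O$, and join it within $O$
to every vertex of $B$. List $B$ as $b_1,b_2,\dots$ in the cyclic order around
$z$, and for $1\le i<|B|$ draw an edge $b_ib_{i+1}$ alongside the path
$b_izb_{i+1}$. The resulting plane graph is simple, since $H(W)$ has no edge
within $B$. It has $|W|+|B|+1$ vertices and $e+e'+2|B|-1$ edges. Contracting
$B\cup\{z\}$ gives a second plane graph, with $|W|+1$ vertices and $e+|M|$
edges. Euler's bound for these two graphs implies
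\[
 e+e'\le3|W|+|B|,\qquad e+|M|\le3|W|.
\]
The degrees of the vertices of $W$ sum to $2e+e'$. Adding the two
inequalities therefore gives $7|W|\le2e+e'\le6|W|+|B|-|M|$, whence
\begin{equation}\label{eq:layer}
 |\partial A|\ge|B|\ge|W|+|M|.
\end{equation}
In particular, $|\partial A|\ge|A|$ for every finite set $A$. Apply this to
the set $W\setminus M$, which satisfies $\partial(W\setminus M)\subseteq M$.
We get $|M|\ge|W|-|M|$, and then \eqref{eq:layer} gives
$|\partial A|\ge\frac32|W|\ge\frac32|A|$.
\end{proof}

The passage from expansion to percolation is due to Benjamini and
Schramm~\cite{BS}. We prove it by the classical device, also used in
\cite{HP}, of comparing the probabilities of finite configurations at two
densities.

\begin{proof}[Proof of Proposition~\ref{prop:pc}]
Fix a vertex $o$, and let $\theta(t)$ be the probability that $o$ lies in an
infinite open cluster of Bernoulli$(t)$ percolation. Summing over the finite
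connected sets $A\ni o$, which are the possible finite clusters of $o$, we have
\[
 t-\theta(t)=\sum_A t^{|A|}(1-t)^{|\partial A|}.
\]
The term indexed by $A$ is nonincreasing for
$|A|/(|A|+|\partial A|)\le t\le1$, and hence on $[2/5,1]$ by
Lemma~\ref{lem:iso}. So for $t>2/5$ we have
$t-\theta(t)\le2/5-\theta(2/5)\le2/5$, that is, $\theta(t)\ge t-2/5>0$. By the
zero--one law, $p_c\le2/5$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
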